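\documentclass[a4paper]{amsart}

\usepackage{times,amssymb,a4wide}

\swapnumbers

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ip}[1]{\left<#1\right>}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Iterates of Volterra Operators without Smoothness]%
{Iterates of Volterra Operators on $L^p(0,1)$ without Smoothness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_k$ be the operator of convolution by $k\in L^1(0,1)$ on $L^p(0,1)$. Eveson found the asymptotic form of $V_k^n$ when $k(t)=t^rf(t)$ with $f$ differentiable and non-zero at $0$. For an arbitrary kernel which is non-negative near $0$, we give a necessary and sufficient condition for a saddle point formula for $\|V_k^n\|$ to hold uniformly in the length of the interval. Under that condition, and for $1<p<\infty$, we determine when $V_k^n$ is asymptotically of rank $1$. Both conclusions hold for every $p$ if $k$ is log-concave near $0$, or if $ct^s\leq k(t)\leq Ct^r$ near $0$ with $-1\leq r\leq s<r+3/2$; the constant $3/2$ is best possible. We also identify the kernels, non-negative near $0$, which obey Eveson's formula, and show that the iterates of a generic non-negative kernel have no limiting shape.
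\end{abstract}

\maketitle

\section{Introduction}

The norms of high powers of the integration operator on $L^2(0,1)$ were estimated by Lao and Whitley~\cite{LW} and found asymptotically by Kershaw~\cite{Ker}, Little and Reade~\cite{LR} and Thorpe~\cite{Th}; explicit bounds were given later in~\cite{AG,BD}. Eveson studied the convolution operators
$$(V_ku)(t)=\int_0^tk(t-s)u(s)\dd s,$$
first on $L^2(0,1)$~\cite{Ev03} and then on $L^p(0,1)$~\cite{Ev05}. The main theorem of~\cite{Ev05} concerns $k(t)=t^rf(t)$, where $r>-1$, $f(0)\neq0$ and $f'(0)$ exists. It states that $V_k^n$ is asymptotically equal to $V_h^n$, where $h(t)=f(0)t^r\e^{tf'(0)/f(0)}$, and hence to a sequence of operators of rank $1$, and that
\begin{equation}\label{eq:eveson}
\|V_k^n\|_p\sim\frac{C_p(|f(0)|\Gamma(r+1))^n\e^{f'(0)/f(0)}}{\Gamma((r+1)n+1)}.
\end{equation}
Here $C_p=p^{-1/p}q^{-1/q}$, where $1/p+1/q=1$, and $C_1=C_\infty=1$. The later treatment by Potts~\cite{Po} also assumes a smoothness condition near the origin.

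Our aim is to find out how far such results extend. Suppose that $k\geq0$ near $0$, and let $L$ be the Laplace transform of its restriction to a neighbourhood of $0$. Let $\lambda_n$ minimise $\e^\lambda L(\lambda)^n$, put $\sigma_n^2=(\log L)''(\lambda_n)$, and let $S_\lambda$ be the rank $1$ operator with kernel $\e^{\lambda(t-s)}$. The general formulae are
\begin{align}
V_k^n&\sim\frac{L(\lambda_n)^n}{\sigma_n\sqrt{2\pi n}}\,S_{\lambda_n},\label{eq:R}\\
\|V_k^n\|_p&\sim\frac{C_p\,\e^{\lambda_n}L(\lambda_n)^n}{\lambda_n\sigma_n\sqrt{2\pi n}}.\label{eq:N}
\end{align}
The main result, Theorem~\ref{thm:main}, gives a condition on $L$ which is necessary and sufficient for a version of~\eqref{eq:N} that is uniform in the length of the interval. It then says exactly when~\eqref{eq:R} also holds, for $1<p<\infty$. We deduce (Theorem~\ref{thm:classes}) that both formulae hold for every $p\in[1,\infty]$ if $k$ is log-concave near $0$, or if near $0$
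\begin{equation}\label{eq:power}
ct^s\leq k(t)\leq Ct^r,\qquad\text{where } c>0 \text{ and } -1\leq r\leq s<r+\tfrac32 .
\end{equation}
This covers the kernels of~\cite{Ev05} (up to sign), all regularly varying kernels of index greater than $-1$, all positive decreasing kernels, and flat kernels such as $\e^{-1/t}$.

Theorem~\ref{thm:scope} determines which kernels, non-negative near $0$, satisfy~\eqref{eq:eveson}. Theorem~\ref{thm:complex} treats complex $f$ which are merely continuous at $0$. One might hope that~\eqref{eq:R} holds for all non-negative kernels, but it already fails at $s=r+3/2$ in~\eqref{eq:power} (Theorem~\ref{thm:sharp}). For a generic non-negative kernel, the rescaled convolution powers approximate every probability density (Theorem~\ref{thm:generic}).

When $p=1$, formula~\eqref{eq:N} is a statement about small deviations of sums of positive random variables. Results of that type are known under various hypotheses: see Daniels~\cite{Da}, Jain and Pruitt~\cite{JP}, Jensen~\cite{Je} and Rozovsky~\cite{Ro1,Ro2,Ro3}. We borrow the classical method of exponential tilting from that subject, and return to it in Section~\ref{sec:prob}.

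\section{Notation}

All spaces are complex, $\ip{f,g}=\int fg$ and $\hat w(\xi)=\int w(u)\e^{\ii\xi u}\dd u$. Functions given on an interval are extended by zero to $\R$, and $k^{*n}$ is the $n$-fold convolution power of $k$. We write $\|\cdot\|_p$ for both function and operator norms, and $\|V_k\|_{p,x}$ for the norm of $V_k$ on $L^p(0,x)$. The norm $\|k^{*n}\|_1$ is always taken over $(0,1)$. The letters $c$ and $C$ denote positive constants which may change from line to line. We put $\gamma(y)=\e^{-y^2/2}/\sqrt{2\pi}$ and $w_a(u)=a\e^{-au}$ for $u>0$.

As in~\cite{Ev05}, $T_n\sim U_n$ means that $\|T_n-U_n\|=o(\|T_n\|)$. We call $(T_n)$ \emph{asymptotically of rank $1$} if this holds with operators $U_n$ of rank $1$.

For $G\in L^1(0,\infty)$, the Hankel operator with symbol $G$ acts on $L^p(0,\infty)$ by
$$(H_Gf)(v)=\int_0^\infty G(v+s)f(s)\dd s.$$
In particular, $H_{w_1}$ has rank $1$ and norm $C_p$. Let $\lambda>0$. Rescale the domain of $V_g$ on $L^p(0,x)$ by $\lambda$, and substitute $t=x-v/\lambda$ in its range. This turns $V_g$, with no change of norm, into $H_G$, where
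\begin{equation}\label{eq:hankel}
G(u)=\lambda^{-1}g(x-u/\lambda)\qquad(u>0).
\end{equation}
The kernel of this operator vanishes outside $(0,\lambda x)^2$. We say that $V_g$ \emph{corresponds to} $H_G$. For $x=1$, the same substitution turns $\lambda\e^{-\lambda}S_\lambda$ into the compression of $H_{w_1}$ to $L^p(0,\lambda)$, which tends to $H_{w_1}$ in norm as $\lambda\to\infty$.

If $(T_n)$ is bounded and asymptotically of rank $1$ on some $L^p(0,\infty)$, then
\begin{equation}\label{eq:det}
\ip{T_nf_n,f_n}\ip{T_ng_n,g_n}-\ip{T_nf_n,g_n}\ip{T_ng_n,f_n}\to0
\end{equation}
whenever $(f_n)$ and $(g_n)$ are bounded in $L^1\cap L^\infty$.

\begin{lem}\label{lem:hankel}
\mbox{}
\begin{enumerate}
\item $\|H_G\|_p\leq\|G\|_1$, with equality if $p=1$ or $p=\infty$.
\item If $F\in L^1(\R)$ agrees with $G$ on $(0,\infty)$, then $\|H_G\|_2\leq\|\hat F\|_\infty$.
\item If $1<p<\infty$ and $G(u)=\e^{-u}\rho(y-u)$, where $0\leq\rho\in L^1(\R)$, then
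$$C_p(\rho*w_p*w_q)(y)\leq\|H_G\|_p\leq C_p\sup_{t\leq y}(\rho*w_q)(t)^{1/q}\,\sup_{t\leq y}(\rho*w_p)(t)^{1/p}.$$
\end{enumerate}
\end{lem}
\begin{proof}
The inequalities in (1) and (2) hold because $H_G$ is composed of a reflection, a convolution and a restriction. The equality in (1) is the usual formula for the norm of an integral operator on $L^1$ or $L^\infty$. For (3), let $f(s)=\e^{-(q-1)s}$ and $g(s)=\e^{-(p-1)s}$, so that $\|f\|_p=q^{-1/p}$ and $\|g\|_q=p^{-1/q}$. Then
$$(H_Gf)(v)=q^{-1}\e^{-v}(\rho*w_q)(y-v),\qquad (H_Gg)(v)=p^{-1}\e^{-v}(\rho*w_p)(y-v).$$
Evaluating $\ip{H_Gf,g}$ gives the lower bound. Since $f^{p-1}=g^{q-1}=w_1$, Schur's test gives the upper bound.
\end{proof}

\section{Kernels which are positive near the origin}\label{sec:main}

Call $k\in L^1(0,1)$ \emph{locally positive} if there is $\delta\in(0,1]$ such that $k\geq0$ on $(0,\delta)$ and $\int_0^tk>0$ for all $t\in(0,\delta]$. The second requirement only excludes nilpotent $V_k$, and the values of $k$ on $(\delta,1)$ may be complex. Fix such a $\delta$, let $\kappa$ be the restriction of $k$ to $(0,\delta)$, and put
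$$L(z)=\int_0^\delta\e^{-zt}k(t)\dd t,\qquad m=-L'/L,\qquad\sigma^2=(\log L)''.$$
As $\lambda\to\infty$, $m(\lambda)$ decreases strictly to $0$. For large $n$, the point $\lambda_n$ is the solution of $nm(\lambda_n)=1$.

A \emph{regime} is a sequence of pairs $(n,\lambda)$ along which $\lambda\to\infty$ and $nm(\lambda)$ has a limit in $(0,\infty)$. The \emph{standard regime} is $(n,\lambda_n)$. Given $(n,\lambda)$, let $Z$ and $Z'$ be independent random variables with density
$$\nu(u)=\frac{\e^{-u}\kappa(u/\lambda)}{\lambda L(\lambda)},\qquad\text{and let}\qquad\varphi(\xi)=\hat\nu(\xi)=\frac{L(\lambda-\ii\lambda\xi)}{L(\lambda)}.$$
The density $\rho=\nu^{*n}$ has mean $y_0=n\lambda m(\lambda)$ and standard deviation $\beta=\lambda\sigma(\lambda)\sqrt n$. In the standard regime, $y_0=\lambda$.

Borrowing a word from Hayman~\cite{Ha}, we call $k$ \emph{admissible} if, along every regime,
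\begin{equation}\label{eq:adm}
\beta\int_{-T}^T|\varphi(\xi)|^n\dd\xi\to\sqrt{2\pi}\qquad\text{for every }T>0.
\end{equation}
We call $k$ \emph{aperiodic} if $\sup_{|\xi|\geq1}|\varphi(\xi)|^n\to0$ along the standard regime.

The first lemma extends the localisation principle of~\cite{Ev05} to all locally positive kernels.

\begin{lem}\label{lem:local}
Along any regime, $\beta\leq\e^{o(\lambda)}$, and eventually
$$\|V_k^n-V_\kappa^n\|_{p,x}\leq\e^{\lambda x-\delta\lambda/2}L(\lambda)^n\qquad\text{for all $x>0$ and all $p$}.$$
\end{lem}
\begin{proof}
For each $\eta>0$ we have $L(\lambda)\geq-L'(\lambda)\geq\e^{-\eta\lambda}\int_0^\eta t\kappa(t)\dd t$. Hence $1/L(\lambda)$, $n$ and $\beta\leq\lambda\sqrt n$ are all at most $\e^{o(\lambda)}$. The norm of $L^1(\e^{-\lambda t}\dd t)$ is submultiplicative, so in that norm $k^{*n}-\kappa^{*n}$ is bounded by
$$\bigl(L(\lambda)+\|k\|_1\e^{-\delta\lambda}\bigr)^n-L(\lambda)^n\leq L(\lambda)^n\e^{-\delta\lambda+o(\lambda)}.\qedhere$$
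\end{proof}

Let $T_x$ be the Hankel operator with symbol $\beta\e^{-u}\rho(\lambda x-u)$. By~\eqref{eq:hankel} and Lemma~\ref{lem:local}, the operator $\beta\e^{-\lambda x}L(\lambda)^{-n}V_k^n$ on $L^p(0,x)$ corresponds to $T_x+o(1)$, uniformly in $x$. Thus, along the standard regime,
$$\eqref{eq:R}\iff\|T_1-\gamma(0)H_{w_1}\|_p\to0,\qquad\eqref{eq:N}\iff\|T_1\|_p\to C_p\gamma(0).$$

Write $W=(Z-\E Z)/\beta$ and $\psi(v)=(\E\e^{\ii vW})^n$, so that $|\psi(v)|=|\varphi(v/\beta)|^n$.

\begin{lem}\label{lem:llt}
If $k$ is admissible, then the following hold along every regime.
\begin{enumerate}
\item $\beta\to\infty$, and for all $\eps,T>0$,
$$n\E[W^2;|W|>\eps]\to0,\qquad\int_{|v|\leq T\beta}|\psi(v)-\e^{-v^2/2}|\dd v\to0.$$
\item If $w$ is continuous almost everywhere and $|w(u)|\leq C/(1+u^2)$, then
$$\sup_{y\in\R}\Bigl|\beta(\rho*w)(y)-\gamma\Bigl(\frac{y-y_0}\beta\Bigr)\int w\Bigr|\to0.$$
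\item $\sup_\xi\beta\int_{\xi-1}^{\xi+1}|\varphi|^n=O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The left-hand side of~\eqref{eq:adm} is at most $2T\beta$, and $T$ is arbitrary, so $\beta\to\infty$. Since
$$|\varphi(\xi)|^2=\E\cos\xi(Z-Z')\geq1-\beta^2\xi^2/n,$$
we have $|\psi(v)|\geq(1-v^2/n)_+^{n/2}$. This minorant tends to $\e^{-v^2/2}$ in $L^1(\R)$, so~\eqref{eq:adm} gives
$$\int_{|v|\leq T\beta}\bigl||\psi(v)|-\e^{-v^2/2}\bigr|\dd v\to0.$$
Every subsequence therefore has a further subsequence along which $n(1-|\varphi(v/\beta)|^2)\to v^2$ for some $v\neq0$. The function $\chi_0(u)=\cos u-1+u^2/2$ is convex, so Jensen's inequality gives
$$n\E\chi_0(vW)\leq n\E\chi_0\bigl(v(Z-Z')/\beta\bigr)=v^2-n(1-|\varphi(v/\beta)|^2)\to0.$$
Now $\chi_0\geq0$, and $\chi_0(u)/u^2$ is bounded below away from $u=0$. This proves the Lindeberg condition in (1). The central limit theorem gives $\psi(v)\to\e^{-v^2/2}$ pointwise, and the last assertion follows from the convergence of $|\psi|$ in mean.

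(2) If $w\in L^1$ is continuous and $\hat w$ has compact support, the claim follows from (1) and
$$\beta(\rho*w)(y)=\frac1{2\pi}\int\psi(v)\hat w(v/\beta)\e^{-\ii v(y-y_0)/\beta}\dd v.$$
For general $w$ we use a standard device~\cite[Chapter 10]{Br}. The function
$$w_*(u)=\frac{\sin^2u}{u^2}+\frac{\cos^2u}{(u-\pi/2)^2}$$
is at least $c/(1+u^2)$, and the case just proved applies to every $w_*(u)\e^{\ii\theta u}$. Take any sequence of points $y$, and pass to a subsequence along which $\gamma((y-y_0)/\beta)$ has a limit $g$. By L\'evy's continuity theorem, the measures $\beta\rho(y-u)w_*(u)\dd u$ converge weakly to $gw_*(u)\dd u$. Now integrate the bounded function $w/w_*$.

(3) Let $j$ be the even member of $\{n-1,n\}$. Then $|\varphi|^j$ is a characteristic function, and $\Delta(\eta)=(1-|\eta|/2)_+$ has non-negative Fourier transform. Hence
$$\int|\varphi(\eta)|^j\Delta(\eta-\xi)\dd\eta\leq\int|\varphi|^j\Delta,$$
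which is $O(1/\beta)$ by~\eqref{eq:adm} for the regime $(j,\lambda)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be locally positive.
\begin{enumerate}
\item Fix $p\in[1,\infty]$. Then $k$ is admissible if and only if, along every regime,
\begin{equation}\label{eq:uniform}
\sup_{x>0}\left|\frac{\beta\,\|V_k^n\|_{p,x}}{\e^{\lambda x}L(\lambda)^n}-C_p\,\gamma\Bigl(\frac{x-nm(\lambda)}{\sigma(\lambda)\sqrt n}\Bigr)\right|\to0.
\end{equation}
In particular, an admissible kernel satisfies~\eqref{eq:N} for every $p\in[1,\infty]$.
\item If $k$ is admissible, then the following are equivalent:
\begin{enumerate}
\item $k$ is aperiodic;
\item \eqref{eq:R} holds for every $p\in(1,\infty)$;
\item $(V_k^n)$ is asymptotically of rank $1$ on $L^p(0,1)$ for some $p\in[1,\infty]$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}[Proof of (1)]
Put $y=\lambda x$. Then~\eqref{eq:uniform} says that $\|T_x\|_p=C_p\gamma((y-y_0)/\beta)+o(1)$ uniformly. Let $w=w_p*w_q$ if $1<p<\infty$, and $w=w_1$ otherwise. By Lemma~\ref{lem:hankel},
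\begin{equation}\label{eq:lower}
\|T_x\|_p\geq C_p\beta(\rho*w)(y),
\end{equation}
with equality if $p=1$ or $p=\infty$.

Suppose that $k$ is admissible. In view of Lemma~\ref{lem:llt}(2), we need only an upper bound for $1<p<\infty$. Split the symbol of $T_x$ at $u=R$. The part with $u>R$ has $L^1$ norm $\e^{-R}\beta(\rho*w_1)(y-R)=O(\e^{-R})$. To the other part apply Lemma~\ref{lem:hankel}(3), with $\beta\rho$ restricted to $[y-R,y]$. The suprema may then be taken over $[y-R,y]$, so by Lemma~\ref{lem:llt}(2) this part has norm at most $C_p\gamma((y-y_0)/\beta)+o(1)$. Letting $R\to\infty$ proves~\eqref{eq:uniform}.

Conversely, assume~\eqref{eq:uniform}. As $\|T_x\|_p\leq\beta$, we have $\liminf\beta\geq C_p\gamma(0)$ along every regime. Applying this to $(\lfloor\eps n\rfloor,\lambda)$ for each $\eps>0$ shows that $\beta\to\infty$.

The probability densities $P(v)=\beta(\rho*w)(y_0+\beta v)$ have bounded second moments, and $P\leq\gamma+o(1)$ uniformly by~\eqref{eq:lower}. So $\int|P-\gamma|=2\int(P-\gamma)_+\to0$. Since the $P$ are uniformly bounded, $P\to\gamma$ in $L^2$ as well. By Plancherel's theorem, $\psi(v)\hat w(v/\beta)\to\e^{-v^2/2}$ in $L^2(\R)$. The factor $\hat w(v/\beta)$ tends to $1$ pointwise and is bounded away from $0$ on $|v|\leq T\beta$. Therefore
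$$\beta\int_{-T}^T|\varphi|^{2n}\to\sqrt\pi,$$
which is~\eqref{eq:adm} for the regime $(2n,\lambda)$. Odd exponents follow because $|\varphi|^n$ decreases with $n$.
\end{proof}

\begin{proof}[Proof of (2)]
We work along the standard regime. Fix a Schwartz function $\chi$ such that $0\leq\hat\chi\leq1$, $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Put
$$\rho^\sharp=\rho-\rho*\chi,\qquad G^\sharp(u)=\beta\e^{-u}\rho^\sharp(\lambda-u)\quad(u>0).$$
By Lemma~\ref{lem:llt}(2), $\beta(\rho*\chi)(\lambda-u)\to\gamma(0)$ boundedly for each $u$. Hence $\|G^\sharp\|_1=O(1)$ and, for every $p$,
\begin{equation}\label{eq:split}
T_1=\gamma(0)H_{w_1}+H_{G^\sharp}+o(1).
\end{equation}

Assume (a). Lemma~\ref{lem:hankel}(2), with $F(u)=\beta\e^{-|u|}\rho^\sharp(\lambda-u)$, gives
$$\|H_{G^\sharp}\|_2\leq\frac\beta\pi\sup_\xi\int_{|\eta|\geq1}\frac{|\varphi(\eta)|^n}{1+(\eta-\xi)^2}\dd\eta\leq C\sup_{|\eta|\geq1}|\varphi(\eta)|^{n/2}\to0.$$
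Here we used Lemma~\ref{lem:llt}(3) for the regime $(\lfloor n/2\rfloor,\lambda)$. The norms on $L^1$ and $L^\infty$ are bounded, so the Riesz--Thorin theorem gives (b). Clearly (b) implies (c).

Finally, suppose that (a) fails. Then along a subsequence there are $\xi=\xi_n$ with $|\xi|\geq1$ and $|\varphi(\xi)|^n\to g>0$. The even function
$$d(\eta)=n(1-|\varphi(\eta)|^2)=2n\E\sin^2\bigl(\eta(Z-Z')/2\bigr)$$
satisfies $d(\eta+\eta')\leq2d(\eta)+2d(\eta')$, $d(v/\beta)\leq v^2$ and $d(\xi)\leq C$. Given $M$ and $T$, for all sufficiently large $R$ we eventually have
\begin{equation}\label{eq:gap}
d(\eta)\geq M\qquad(R/\beta\leq|\eta|\leq T).
\end{equation}
Indeed, if $d(\eta)<M$, then $d\leq2M+2$ within distance $1/\beta$ of $\eta$. The integral of $|\psi|$ over $[\beta\eta-1,\beta\eta+1]$ is then at least $2\e^{-M-1}+o(1)$, which contradicts Lemma~\ref{lem:llt}(1) when $R$ is large. It follows that $|\xi|\to\infty$, and that $d(\xi+\eta)\geq M/2-C$ on the range in~\eqref{eq:gap}.

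Let $\omega=\e^{\ii\xi Z}|\varphi(\xi)|/\varphi(\xi)$. Then $n\E(\omega-1)\to\log g$ and $n\E|\omega-1|^2=O(1)$. By the Cauchy--Schwarz inequality, $n\E|(\omega-1)W|$ is bounded, so we may assume that $n\E(\omega-1)W\to b\in\mathbb{C}$. Moreover,
$$n\E|\omega-1|W^2\leq\eps n\E|(\omega-1)W|+2n\E[W^2;|W|>\eps]$$
for every $\eps>0$, so the left-hand side tends to $0$. Writing
$$\omega\e^{\ii vW}-1=(\omega-1)+(\e^{\ii vW}-1)+(\omega-1)(\e^{\ii vW}-1),$$
we conclude that $(\E\omega\e^{\ii vW})^n\to g\e^{\ii bv-v^2/2}$ for each $v$.

Take $f(s)=\e^{-s}$ and $f_\xi(s)=\e^{-s-\ii\xi s}$. Fourier inversion gives
$$|\ip{T_1f_\xi,f_\xi}|=\frac1{2\pi}\left|\int\frac{(\E\omega\e^{\ii vW})^n}{(2-\ii v/\beta)^2}\dd v\right|,$$
and the numerator has modulus $|\varphi(\xi+v/\beta)|^n$. By Lemma~\ref{lem:llt}(3), the range $|v|>T\beta$ contributes $O(1/T)$. The range $R\leq|v|\leq T\beta$ contributes $O(\e^{-M/8})$: bound $|\varphi|^{n/2}$ by $\e^{-d/4}$ and apply Lemma~\ref{lem:llt}(3) to the remaining factor. Bounded convergence on $|v|\leq R$ now shows that
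$$|\ip{T_1f_\xi,f_\xi}|\to\tfrac14g\gamma(0)|\e^{-b^2/2}|\neq0.$$
On the other hand, $T_1f\to\frac12\gamma(0)f$ in $L^1$ by Lemma~\ref{lem:llt}(2). So $\ip{T_1f,f}\to\gamma(0)/4$, while $\ip{T_1f,f_\xi}\to0$ by the Riemann--Lebesgue lemma. Thus~\eqref{eq:det} fails, and so does (c).
\end{proof}

The test function in Lemma~\ref{lem:hankel}(3) shows a little more. For every admissible kernel and $1<p<\infty$, the functions $u_n(t)=\e^{-\lambda_nt/(p-1)}$ satisfy $\|V_k^nu_n\|_p\sim\|V_k^n\|_p\|u_n\|_p$.

\section{Two classes of admissible kernels}

\begin{lem}\label{lem:test}
Suppose that along every regime $\beta\to\infty$ and $\E|Z-\E Z|^3\leq\ell\Var Z$, where $\ell=o(\beta)$. Then $|\varphi(\xi)|^n\leq\e^{-\beta^2\xi^2/4}$ for $|\xi|\leq1/(3\ell)$. If also
$$\beta\int_{1/(3\ell)\leq|\xi|\leq T}|\varphi|^n\to0$$
for every $T$, then $k$ is admissible.
\end{lem}
\begin{proof}
Since $\E|Z-Z'|^3\leq8\ell\Var Z$, Taylor's theorem gives
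$$\bigl||\varphi(\xi)|^2-1+\beta^2\xi^2/n\bigr|\leq\tfrac43\ell|\xi|\,\beta^2\xi^2/n.$$
This gives the stated bound, and also $|\varphi(v/\beta)|^n\to\e^{-v^2/2}$. Now use dominated convergence.
\end{proof}

\begin{thm}\label{thm:classes}
Suppose that, on some interval $(0,\delta)$, the kernel $k\in L^1(0,1)$ either satisfies~\eqref{eq:power} or is positive and log-concave. Then $k$ is admissible, and~\eqref{eq:R} and~\eqref{eq:N} hold for every $p\in[1,\infty]$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and~\eqref{eq:split}, it is enough to prove admissibility and $\|G^\sharp\|_1\to0$.

Assume~\eqref{eq:power}. The key estimate is that, for some $\eps>0$ and along every regime,
\begin{equation}\label{eq:key}
n(1-|\varphi(\xi)|)\geq c\lambda^\eps\min(1,\xi^2)\qquad(\xi\in\R).
\end{equation}
Fix $\xi\neq0$ and write $\mu=\min(1,\xi^2)$. Choose $\theta$ with $\e^{-\ii\theta}\varphi(\xi)=|\varphi(\xi)|$, and put
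$$D(t)=1-\cos(\lambda\xi t-\theta),\qquad J=\int D(t)\kappa(t)\e^{-\lambda t}\dd t,\qquad M=\int t\kappa(t)\e^{-\lambda t}\dd t.$$
Then $n(1-|\varphi(\xi)|)=nm(\lambda)J/M$. Using the lower bound for $k$ on $[1/\lambda,2/\lambda]$, we find
$$J\geq c\lambda^{-s-1}\int_1^2(1-\cos(\xi u-\theta))\dd u\geq c\lambda^{-s-1}\mu.$$
Let $0<a<1/3$ and $b=a/(1-a)<1/2$. H\"older's inequality gives $M\leq J^aI^{1-a}$, where
$$I=\int t^{1+b}D(t)^{-b}\kappa(t)\e^{-\lambda t}\dd t\leq C\lambda^{-(r+2+b)}\int_0^\infty\frac{u^{r+1+b}\e^{-u}\dd u}{(1-\cos(\xi u-\theta))^b}.$$
Because $2b<1$, the integral of $(1-\cos(\xi u-\theta))^{-b}$ over any interval of length $1$ is at most $C\mu^{-b}$. As $r+1+b>0$, it follows that $I\leq C\lambda^{-(r+2+b)}\mu^{-b}$. Therefore
$$J/M\geq(J/I)^{1-a}\geq c\mu\lambda^{1-(s-r)(1-a)}.$$
Since $s-r<3/2$, the exponent is positive when $a$ is close to $1/3$. This proves~\eqref{eq:key}.

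Letting $\xi\to0$ in~\eqref{eq:key} gives $\beta^2\geq c\lambda^\eps$. Also $L(\lambda)\geq M\geq c\lambda^{-s-2}$, so $1/L(\lambda)$, $n$ and $\beta$ are bounded by powers of $\lambda$. If $\ell_0$ is a sufficiently large constant multiple of $\log\lambda$, then
$$n\E[Z^3;Z>\ell_0]\leq n\ell_0^3\e^{-\ell_0}\|k\|_1/L(\lambda)\leq1.$$
Thus $\E Z\leq2\ell_0$ and $n\E|Z-\E Z|^3\leq2\ell_0\beta^2+8\leq3\ell_0\beta^2$. We may take $\ell=3\ell_0$ in Lemma~\ref{lem:test}. By~\eqref{eq:key}, $|\varphi(\xi)|^n\leq\exp(-c\lambda^\eps/\log^2\lambda)$ for $|\xi|\geq1/(3\ell)$, so $k$ is admissible.

Next write $\nu=\nu_1+\nu_2$, where $\nu_2$ is the restriction of $\nu$ to $(0,1/n)$. Then $\nu_1\leq Cn/L(\lambda)$, so $\|\nu_1\|_2$ is bounded by a power of $\lambda$. Further,
$$1-|\varphi(1)|\leq\E(1-\cos Z)\leq n^{-2}+2\|\nu_1\|_1,$$
so~\eqref{eq:key} gives $\|\nu_2\|_1^{n-1}\leq\exp(-c\lambda^\eps)$. We have
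\begin{equation}\label{eq:two}
|\varphi^n-\hat\nu_2^n|\leq n|\hat\nu_1|\max(|\varphi|,\|\nu_2\|_1)^{n-1}.
\end{equation}
Now $\rho^\sharp$ is the sum of $\nu_2^{*n}-\nu_2^{*n}*\chi$ and a function with Fourier transform $(\varphi^n-\hat\nu_2^n)(1-\hat\chi)$. The first has $L^1$ norm $o(1/\beta)$. The second has $L^2$ norm $o(1/\beta)$, by~\eqref{eq:key} and~\eqref{eq:two}. Hence $\|G^\sharp\|_1\to0$.

Now suppose that $k$ is log-concave on $(0,\delta)$, so that $\nu$ is log-concave. Let $\tau^2=\Var Z$. We use two standard facts about log-concave densities~\cite[Section 5]{LV}: $\nu\leq1/\tau$, and $\E|Z-\E Z|^3\leq C_0\tau^3$ for an absolute constant $C_0$.

The one-sided derivatives of $\log k$ are bounded above on $[\delta/4,\delta)$ and bounded below on $(0,\delta/2]$. So for large $\lambda$ the supremum of $\nu$ is its supremum over $(0,\lambda\delta/4]$, and for $u$ in that interval $\nu(u+t)\geq\e^{-2}\nu(u)$ when $0\leq t\leq1$. Thus $\nu\leq\e^2$, which forces $\tau\geq c$ and $\beta=\tau\sqrt n\to\infty$. Take $\ell=C_0\tau$.

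The density of $(Z-\E Z)/\tau$ is at most $1$ and gives mass at least $3/4$ to $[-2,2]$. For $|t|\geq1/(3C_0)$ and any $\theta$, the set of $u\in[-2,2]$ with $1-\cos(tu-\theta)<\eta$ has measure at most $1/2$, if $\eta$ is a small absolute constant. Hence $|\varphi(\xi)|\leq1-\eta/4$ for $|\xi|\geq1/(3\ell)$. Since $\nu$ is unimodal, we also have $|\varphi(\xi)|\leq2/(\tau|\xi|)$. These two bounds give
$$\beta\int_{|\xi|\geq1/(3\ell)}|\varphi|^n\to0.$$
By Lemma~\ref{lem:test}, $k$ is admissible and $\beta\|\rho^\sharp\|_\infty\leq\beta\int_{|\xi|\geq1}|\varphi|^n\to0$. So again $\|G^\sharp\|_1\to0$.
\end{proof}

A positive decreasing integrable kernel satisfies $c\leq k(t)\leq C/t$ near $0$, which is~\eqref{eq:power} with $r=-1$ and $s=0$. In concrete cases~\eqref{eq:N} is evaluated by expanding $L$. For example,
\begin{align*}
k(t)&=1+\sqrt t:&\|V_k^n\|_p&\sim\frac{C_p}{n!}\exp\Bigl(\frac{\sqrt{\pi n}}2-\frac{5\pi}{32}\Bigr),\\
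k(t)&=\e^{-1/t}:&\|V_k^n\|_p&\sim C_p\,\pi^{(n-1)/2}\,n^{-1-3n/2}\,\e^{-n^2-3/8}.
\end{align*}

\section{Kernels of the form $t^rf(t)$}

Throughout this section, $r>-1$ and $\alpha=r+1$. We first determine when the conclusion of Eveson's theorem holds for a locally positive kernel, with no prior assumption on its size.

\begin{thm}\label{thm:scope}
Let $k$ be locally positive, and let $h(t)=c_0t^r\e^{\mu t}$, where $c_0>0$ and $\mu\in\R$. For any $p\in[1,\infty]$, we have $\|V_k^n\|_p\sim\|V_h^n\|_p$ if and only if
\begin{equation}\label{eq:abel}
L(\lambda)=\frac{c_0\Gamma(\alpha)}{\lambda^\alpha}\Bigl(1+\frac{\alpha\mu}\lambda+o\Bigl(\frac1\lambda\Bigr)\Bigr)\qquad(\lambda\to\infty).
\end{equation}
For $1<p<\infty$, we have $V_k^n\sim V_h^n$ if and only if~\eqref{eq:abel} holds and $k$ is aperiodic. If $k$ satisfies~\eqref{eq:power} for some pair of exponents, then for every $p\in[1,\infty]$ the relation $V_k^n\sim V_h^n$ is equivalent to~\eqref{eq:abel} alone.
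\end{thm}
\begin{proof}
Put $K=c_0\Gamma(\alpha)$. By~\eqref{eq:eveson} and Stirling's formula,
\begin{equation}\label{eq:stirling}
\|V_h^n\|_p\sim\frac{C_p\e^\mu a_n^n}{\sqrt{2\pi\alpha n}},\qquad a_n=K\Bigl(\frac\e{\alpha n}\Bigr)^\alpha=\min_{\lambda>0}K\e^{\lambda/n}\lambda^{-\alpha}.
\end{equation}

We first show that $\|V_k^n\|_p^{1/n}\sim a_n$ implies $\lambda^\alpha L(\lambda)\to K$. Taking $n=\lfloor\lambda/\alpha\rfloor$ in
$$\|V_k^n\|_p\leq\e^\lambda\bigl(L(\lambda)+\|k\|_1\e^{-\delta\lambda}\bigr)^n$$
gives $\liminf\lambda^\alpha L(\lambda)\geq K$. Testing on constant functions on $(0,\delta)$ gives
$$\|V_k^n\|_p\geq\int_0^\delta(1-t/\delta)\kappa^{*n}(t)\dd t\geq\frac12\Bigl(\int_0^{\delta/(2n)}\kappa\Bigr)^n.$$
So $\int_0^t\kappa\leq Ct^\alpha$, and $\lambda^\alpha L(\lambda)$ is bounded above and below. Now
\begin{equation}\label{eq:mgf}
\E\e^{-zZ}=L((1+z)\lambda)/L(\lambda).
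\end{equation}
The choice $z=-1/2$ shows that the moments of $Z$ are bounded. A large fixed $z$, with Jensen's inequality, shows that $\E Z=\lambda m(\lambda)$ is bounded below.

Let $0<\eps<\delta/6$ and $n=\lfloor(1-2\eps)/m(\lambda)\rfloor$. Then $\lambda/n$ lies between positive constants independent of $\eps$. The density $\rho$ has mean $(1-2\eps+o(1))\lambda$ and variance $O(\lambda)$. By Chebyshev's inequality, for large $\lambda$,
$$\|V_\kappa^n\|_p\geq\int_0^1(1-t)\kappa^{*n}(t)\dd t\geq\eps\int_{1-3\eps}^{1-\eps}\kappa^{*n}\geq\frac\eps2\e^{(1-3\eps)\lambda}L(\lambda)^n.$$
By Lemma~\ref{lem:local}, the same holds for $V_k^n$ with $\eps/4$ in place of $\eps/2$. Taking $n$th roots and using $a_n\leq K\e^{\lambda/n}\lambda^{-\alpha}$ gives $\limsup\lambda^\alpha L(\lambda)\leq K\e^{C\eps}$, as required.

In proving the theorem we may therefore assume that
$$g(\lambda)=\log(\lambda^\alpha L(\lambda)/K)\to0.$$
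By~\eqref{eq:mgf}, $Z$ converges in distribution, with all its moments, to a gamma variable of shape $\alpha$. In particular, $\varphi(\xi)\to(1-\ii\xi)^{-\alpha}$ locally uniformly, and Lemma~\ref{lem:test}, with $\ell$ constant, shows that $k$ is admissible. We also obtain $\lambda_n\sim\alpha n$, $\beta^2\sim\alpha n$ and $\lambda g'(\lambda)=\alpha-\E Z\to0$. Since $(1/m)'=\Var Z/(\E Z)^2\to1/\alpha$, the gaps $\lambda_{n+1}-\lambda_n$ are bounded.

Comparing~\eqref{eq:N} with~\eqref{eq:stirling}, we get $\|V_k^n\|_p/\|V_h^n\|_p\sim\e^{\mu_n-\mu}$, where
$$\mu_n=\min_{\lambda>0}\Bigl\{ng(\lambda)+\alpha n\Bigl(\frac\lambda{\alpha n}-1-\log\frac\lambda{\alpha n}\Bigr)\Bigr\}.$$
The minimum is attained at $\lambda_n$, so
$$ng(\lambda_n)\leq\mu_n\leq ng(\alpha n).$$
Condition~\eqref{eq:abel} says that $\lambda g(\lambda)\to\alpha\mu$, and this implies $\mu_n\to\mu$. Conversely, suppose that $\mu_n\to\mu$. Then $\limsup\lambda g(\lambda)\leq\alpha\mu$ along $(\lambda_n)$, and $\liminf\lambda g(\lambda)\geq\alpha\mu$ along $(\alpha n)$. Both sequences have bounded gaps and $(\lambda g)'\to0$, so $\lambda g(\lambda)\to\alpha\mu$. This proves the first assertion.

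By~\cite[Section 3]{Ev05}, $V_h^n$ is asymptotically equal to a positive multiple of $S_{\alpha n-1+\mu}$. Also $\lambda\e^{-\lambda}S_\lambda\sim\lambda'\e^{-\lambda'}S_{\lambda'}$ when $\lambda\sim\lambda'\to\infty$, because $w_a\to w_1$ in $L^1$ as $a\to1$. So~\eqref{eq:abel} and~\eqref{eq:R} together imply $V_k^n\sim V_h^n$. Conversely, $V_k^n\sim V_h^n$ implies~\eqref{eq:abel}, and makes $(V_k^n)$ asymptotically of rank $1$. The remaining assertions now follow from Theorems~\ref{thm:main}(2) and~\ref{thm:classes}.
\end{proof}

For $k(t)=t^rf(t)$, condition~\eqref{eq:abel} asks only that $f$ have a derivative at $0$ in the sense of Abel means. It holds, with $\mu=0$, for $k(t)=2+\sin(1/t)$. For this kernel, therefore, $V_k^n\sim2^nV^n$ on every $L^p(0,1)$, where $V$ is the integration operator.

If $f$ is continuous at $0$, we can also dispense with positivity.

\begin{thm}\label{thm:complex}
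Let $k(t)=t^rf(t)$ be in $L^1(0,1)$, where $f$ is complex-valued, continuous at $0$ and $f(0)\neq0$. Put $L(z)=\int_0^1\e^{-zt}k(t)\dd t$. For large $n$ the equation $nL'(z)=-L(z)$ has a root $z_n\sim\alpha n$, and for every $p\in[1,\infty]$,
$$V_k^n\sim\sqrt{\frac{\alpha n}{2\pi}}\,L(z_n)^nS_{z_n},\qquad\|V_k^n\|_p\sim\frac{C_p|\e^{z_n}L(z_n)^n|}{\sqrt{2\pi\alpha n}}.$$
\end{thm}
\begin{proof}
We have $n^\alpha L(n\zeta)\to f(0)\Gamma(\alpha)\zeta^{-\alpha}$ locally uniformly in $\operatorname{Re}\zeta>0$, so Hurwitz's theorem provides $z_n$. In this proof put
$$\lambda=|z_n|,\qquad\beta=\sqrt{\alpha n},\qquad\nu(u)=\frac{\e^{-z_nu/\lambda}k(u/\lambda)}{\lambda L(z_n)},$$
and define $\varphi$, $\rho$ and $\rho^\sharp$ from $\nu$ as before. Then $\int\nu=1$, $n\int u\nu(u)\dd u=\lambda$, and $\nu$ tends to $\nu_0(u)=u^r\e^{-u}/\Gamma(\alpha)$ in $L^1(\e^{u/2}\dd u)$. So $\varphi(\xi)\to(1-\ii\xi)^{-\alpha}$ uniformly on $\R$, together with its derivatives, and near $0$,
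$$\log\varphi(\xi)=\ii\lambda\xi/n-(\alpha+o(1))\xi^2/2+O(|\xi|^3).$$
Consequently $|\varphi(\xi)|\leq\exp(-c\min(1,\xi^2))$ and $\varphi(v/\beta)^n\e^{-\ii\lambda v/\beta}\to\e^{-v^2/2}$. By Fourier inversion, $\beta(\rho*\chi)(\lambda-u)\to\gamma(0)$ boundedly.

Fix $\nu_1\in L^1\cap L^2$ with $\|\nu_0-\nu_1\|_1<1/4$, and let $\nu_2=\nu-\nu_1$. Eventually $\|\nu_2\|_1\leq1/2$, so~\eqref{eq:two} shows that $\rho^\sharp$ is exponentially small in $L^1+L^2$.

The operator $\beta\e^{-z_n}L(z_n)^{-n}V_k^n$ corresponds to the symbol $\beta\e^{-z_nu/\lambda}\rho(\lambda-u)$. We have just shown that this symbol tends to $\gamma(0)w_1$ in $L^1(0,\infty)$. Under the same substitution, $\lambda\e^{-z_n}S_{z_n}$ tends to $H_{w_1}$. Both formulae follow.
\end{proof}

\section{Irregular kernels}

We now show that the constant $3/2$ in~\eqref{eq:power} cannot be improved, for any value of $r$.

\begin{thm}\label{thm:sharp}
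Let $r\geq-1$ and $s=r+3/2$. There is $k\in L^1(0,1)$, with $t^s\leq k(t)\leq Ct^r$ on $(0,1)$, such that $(V_k^n)$ is not asymptotically of rank $1$ on any $L^p(0,1)$.
\end{thm}
\begin{proof}
Let $n_j=2^{4^j}$ for $j\geq1$, let $I_j$ be the interval with centre $1/n_j$ and length $n_j^{-3/2}$, and put
$$k(t)=t^s+\sum_jn_j^{-r}\mathbf{1}_{I_j}(t).$$
The $j$th term has mass $n_j^{-s}$, and $s\geq1/2$, so $k$ is integrable. It satisfies the stated bounds. Take $\delta=1$, fix $z>0$, and let $n=n_j$.

The terms with index greater than $j$ contribute $O(n^{-4s})=o(n^{-s-1})$ to $L(nz)$. Those with smaller index contribute $O(\exp(-zn^{3/4}/2))$. Hence
$$L(nz)=n^{-s}\e^{-z}\Bigl(1+\frac{z^2}{24n}+\frac{\Gamma(s+1)\e^z}{nz^{s+1}}+o\Bigl(\frac1n\Bigr)\Bigr).$$
The functions $G_n(u)=n^{sn-1}k^{*n}(1-u/n)$, $u\in\R$, therefore satisfy
$$\int\e^{zu}G_n(u)\dd u=n^{sn}\e^{nz}L(nz)^n\to\Phi(z)=\exp\Bigl(\frac{z^2}{24}+\frac{\Gamma(s+1)\e^z}{z^{s+1}}\Bigr).$$
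By the continuity theorem for moment generating functions, $G_n(u)\dd u$ converges vaguely to a positive measure $\Lambda$ with $\int\e^{zu}\dd\Lambda=\Phi(z)$ for all $z>0$. Since $\Phi(z)\to\infty$ as $z\to\infty$, we have $\Lambda(0,\infty)>0$. The operators $n^{sn}V_k^n$ correspond to $H_{G_n}$, and these are uniformly bounded because $\int_0^\infty G_n\leq\Phi(1)+o(1)$.

Choose a continuous $f\geq0$, with compact support in $(0,\infty)$, such that
$$F(t)=\int(f*f)(u-t)\dd\Lambda(u)$$
has $F(0)>0$. If $(V_k^n)$ were asymptotically of rank $1$, then~\eqref{eq:det}, applied to $f$ and its translate by $t$, would give $F(0)F(2t)=F(t)^2$ for all $t>0$. Choose $t>0$ with $F(t)>0$. Then $F(2^it)=F(0)(F(t)/F(0))^{2^i}$ for all $i\geq0$. This is impossible, because the finiteness of $\Phi$ makes $F$ decay faster than every exponential.
\end{proof}

Without any hypothesis, the iterates can take every shape. The next result is in the spirit of Doeblin's universal laws.

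\begin{thm}\label{thm:generic}
In the cone of non-negative elements of $L^1(0,1)$ there is a residual set of kernels $k$ with the following property. For every probability density $G$ on $(0,\infty)$, there is a sequence of pairs $(n,\lambda)$, with $n\to\infty$, along which
\begin{equation}\label{eq:universal}
\frac{k^{*n}(1-u/\lambda)}{\lambda\|k^{*n}\|_1}\to G(u)\quad\text{in }L^1(0,\infty).
\end{equation}
For such $k$ and $1<p<\infty$, every point of $[0,1]$ is a limit point of $\|V_k^n\|_p/\|k^{*n}\|_1$.
\end{thm}
\begin{proof}
Fix a density $G$ supported in some $(0,R)$, and fix $\eps>0$ and $N$. Consider the set of $k$ for which the two sides of~\eqref{eq:universal} are at distance less than $\eps$ for some $n\geq N$ and some $\lambda$. This set is open. By Baire's theorem and separability, it suffices to show that it is dense.

Let $k_0\geq0$ vanish on $(0,2D)$, where $0<D<1/2$; such kernels are dense in the cone. Choose $n\geq\max(N,2)$ so large that $a=(1-D)/n<D$. Put $\lambda=2R/D$ and
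$$g(t)=\lambda G(\lambda(a+D-t)),$$
which is supported in $[a+D/2,a+D]$. Let $b$ be a probability density supported in $(a,a+\eta)$, and let $k=k_0+\theta^2b+\theta g$.

In the expansion of $k^{*n}$, every term with a factor $k_0$, or with two factors $g$, is supported to the right of $na+D=1$. So on $(0,1)$,
$$k^{*n}=n\theta^{2n-1}g*b^{*(n-1)}+\theta^{2n}b^{*n}.$$
As $\theta,\eta\to0$, we have $k\to k_0$, while $k^{*n}/\|k^{*n}\|_1$ tends in $L^1(0,1)$ to $g(t-(n-1)a)=\lambda G(\lambda(1-t))$. This proves density.

By~\eqref{eq:hankel}, every value $\|H_G\|_p$ is a limit point of the ratio. These values form an interval in $[0,1]$, since the set of densities is convex. If $G$ is uniform on $(1-\eta,1)$, testing on $\mathbf{1}_{(0,1)}$ gives $\|H_G\|_p\geq(1-\eta)^{1/p}$. If $G(u)=1/(u\log R)$ on $(1,R)$, Hilbert's inequality gives $\|H_G\|_p\leq\pi/(\sin(\pi/p)\log R)$. So the interval is dense in $[0,1]$, and the set of limit points is closed.
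\end{proof}

\section{Further remarks on the case $p=1$: small deviations}\label{sec:prob}

Since $\|V_k^n\|_1=\|k^{*n}\|_1$, Theorem~\ref{thm:main} shows that $\|V_k^n\|_p\sim C_p\|k^{*n}\|_1$ for every admissible kernel, in contrast with Theorem~\ref{thm:generic}. For probability densities we obtain the following.

\begin{cor}
Let $X_1,X_2,\dots$ be independent positive random variables with common density $k$, whose restriction to $(0,1)$ is admissible; for example, let $k$ satisfy~\eqref{eq:power} near $0$. Then
$$\mathbf{P}(X_1+\dots+X_n\leq1)\sim\frac{\e^{\lambda_n}L(\lambda_n)^n}{\lambda_n\sigma_n\sqrt{2\pi n}}.$$
\end{cor}

We claim no novelty for the form of this estimate. Jain and Pruitt~\cite{JP} found the asymptotics of such probabilities under a stochastic compactness assumption. Jensen~\cite{Je} treated log-concave densities, and Rozovsky~\cite{Ro1,Ro2,Ro3} treated distributions with power-like or slowly varying behaviour at $0$. We have not found in that literature the condition~\eqref{eq:power} with the constant $3/2$, or the converse statements in Theorems~\ref{thm:main} and~\ref{thm:scope}.

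The results above have three limitations. The necessity of admissibility is proved for the uniform formula~\eqref{eq:uniform}, and not for~\eqref{eq:N} alone. For $p=1$ and $p=\infty$ we have sufficient conditions for~\eqref{eq:R}, and aperiodicity is necessary for an admissible kernel, but we have no characterisation. Finally, kernels which are not of constant phase near $0$ are covered only by Theorem~\ref{thm:complex}.

\end{document}
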